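# A smaller constant in the cap set bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_d$ be the number of monomials in $n$ variables with individual degrees at most 2 and total degree at most $d$. Ellenberg and Gijswijt proved that a cap set in $\mathbb F_3^n$ has at most $3M_{\lfloor 2n/3\rfloor}$ points. We show that for large $n$ the factor 3 can be replaced by $3/2$, $4/3$ or $8/7$, according as $n\equiv1,2$ or $0\pmod 3$. The new bound is less than $0.59$ times the best previous one, due to Derksen and Jiang. The exponential rate is unchanged.

## 1. Introduction

A *cap* is a subset of $\mathbb F_3^n$ in which $x+y+z=0$ implies $x=y=z$. Let $r(n)$ be the largest size of a cap. Put
$$D=\lfloor 2n/3\rfloor,\qquad t=\frac{\sqrt{33}-1}{8}=0.59307\ldots,\qquad \theta=\frac{1+t+t^2}{t^{2/3}}=2.7551\ldots$$
For bounded $b$ with $2n/3+b\in\mathbb Z$, one has (see [8])
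$$M_{2n/3+b}=(\kappa+o(1))\,t^{-b}\frac{\theta^n}{\sqrt n},\qquad \kappa=\frac1{1-t}\left(2\pi\Big(\frac{2}{1+t+t^2}-\frac49\Big)\right)^{-1/2}=1.2829\ldots\tag{1}$$

### Previous results

Meshulam [12] proved $r(n)=O(3^n/n)$, and Bateman and Katz [2] improved this to $O(3^n/n^{1+\varepsilon})$. Using the method of Croot, Lev and Pach [5], Ellenberg and Gijswijt [7] proved $r(n)\le 3M_D$. Tao [15] recast their proof in terms of slice rank.

Derksen [6] used his $G$-stable rank to obtain a better bound $r(n)\le L(n)$, where $L(n)$ is the value of a linear program. Jiang [8] solved this program for large $n$. His optimal solution gives
$$L(n)=\begin{cases}\frac34(M_{D-2}+M_{D-1}+M_D+M_{D+1}),&n\equiv1\pmod 3,\\[2pt] \frac35(M_{D-3}+M_{D-2}+M_{D-1}+M_D+M_{D+1}),&n\equiv2\pmod3,\\[2pt] M_{D-2}+M_{D-1}+M_D,&n\equiv0\pmod3.\end{cases}\tag{2}$$
To my knowledge this is the best upper bound previously proved for large $n$. The best lower bound I know of is $r(n)\ge 2.2292^n$ for large $n$ [11].

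### The new bound

**Theorem 1.** *Let $n\ge1$ and $\mu=M_{D-1}/M_D$, where $M_{-1}=0$. Then $r(n)\le c_nM_D$, where*
$$c_n=\begin{cases}\max\{\tfrac32,\ 2-\mu\},&n\equiv1\pmod3,\\[2pt] \max\{\tfrac43,\ 1+\tfrac59\mu\},&n\equiv2\pmod3,\\[2pt] \max\{\tfrac87,\ \tfrac12+\tfrac{13}{12}\mu\},&n\equiv0\pmod3.\end{cases}$$

Each maximum equals its first entry when $1/2\le\mu\le54/91=0.5934\ldots$. By (1), $\mu\to t$, so this holds for all large $n$. Formulas (1) and (2) then give the following limits, with decimals rounded.

| $n \bmod 3$ | $L(n)/M_D$ | new $c_n$ | $L(n)\sqrt n/\theta^n$ | new $c_nM_D\sqrt n/\theta^n$ |
|---|---|---|---|---|
| 1 | 2.723 | **3/2** | 2.466 | **1.358** |
| 2 | 2.304 | **4/3** | 2.483 | **1.437** |
| 0 | 1.945 | **8/7** | 2.495 | **1.466** |

**Corollary 2.** *For all sufficiently large $n$,*
$$r(n)<0.59\,L(n)\qquad\text{and}\qquad r(n)<1.47\,\frac{\theta^n}{\sqrt n}.$$

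The improvement over [6, 8] is in the leading constant only. I do not improve the base $\theta$ or the power of $n$. For the tricolored version of the problem, the base $\theta$ is optimal [9].

**On the constants printed in [8].** That paper states the constants $1.2288$ for $n=3s-2$ and $1.7529$ for $n=3s-1$. These do not agree with its own optimal solution (2) and estimate (1). They are the values $2.466$ and $2.483$ multiplied by $t^{4/3}$ and $t^{2/3}$, which is the effect of treating $2s$ as $2n/3$ in (1). I therefore compare with the exact bound $L(n)$. The comparison can also be checked against Derksen's table [6]:

| $n$ | Derksen's bound | Theorem 1 |
|---|---|---|
| 18 | 38,685,141 | 24,732,963 |
| 19 | 103,504,935 | 58,027,711 |
| 20 | 283,466,139 | 171,973,260 |

### Method

The polynomial identity of [7, 15] says that certain codes attached to a cap have small coordinatewise products. Kneser's theorem for codes [13] says that an indecomposable product is large. We use these facts to remove pieces from the cap, charging each piece to the resulting drop in the Hilbert function.

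Kneser's theorem loses one dimension on each component, and there may be exponentially many components. We control this loss using properties of $\mathbb F_3$ and of small caps.

## 2. Codes attached to a cap

Write $\mathbb F=\mathbb F_3$. A *code* on a finite set $X$ is a subspace $E\subseteq\mathbb F^X$, and its elements are *words*. Its *support* is the set of points where some word is nonzero. The *weight* of a word is the size of its support. We use the following notation.

- $EF$ is the span of the pointwise products $ef$ with $e\in E$, $f\in F$. Also $E^2=EE$ and $E^3=EEE$.
- $E^\perp$ is the orthogonal complement for the form $\sum_x e(x)f(x)$.
- $E|_S$ is the restriction of $E$ to $S\subseteq X$.
- $E[S]$ is the subcode of words that vanish outside $S$.

As codes on $S$, we have $(E|_S)^\perp=E^\perp[S]$.

For $B\subseteq\mathbb F^n$, let $V_d=V_d(B)$ be the code of functions on $B$ given by polynomials of degree at most $d$, with $V_d=0$ for $d<0$. Put
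$$H_B(d)=\dim V_d\le M_d,\qquad C_d=V_d^\perp .$$
Since $V_iV_{d-i}\subseteq V_d$, we have $V_iC_d\subseteq C_{d-i}$ for $i\ge0$. For $S\subseteq B$ define
$$\Delta_S(d)=H_B(d)-H_{B\setminus S}(d).$$
The kernel of restriction from $V_d(B)$ to $V_d(B\setminus S)$ is $V_d[S]$, so
$$\Delta_S(d)=\dim V_d[S]=|S|-\dim C_d|_S.\tag{3}$$

The first lemma is the identity of [7, 15] in dual form.

**Lemma 3.** *If $B$ is a cap and $a+b+c\ge2n-2$, then $C_aC_b\subseteq V_c$.*

*Proof.* Take $f\in C_a$, $g\in C_b$ and $h\in C_c$. Since $B$ is a cap,
$$\sum_{x\in B}f(x)g(x)h(x)=\sum_{x,y,z\in B}f(x)g(y)h(z)\prod_{i=1}^n\big(1-(x_i+y_i+z_i)^2\big).$$
The product has degree $2n<(a+1)+(b+1)+(c+1)$. Each of its monomials therefore has degree at most $a$ in $x$, or at most $b$ in $y$, or at most $c$ in $z$. Every such monomial contributes zero. Thus $fg\in C_c^\perp=V_c$. ∎

The next lemma is close to an inequality of Nie and Wang [14].

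**Lemma 4.** *For every $B\subseteq\mathbb F^n$, the ratio $H_B(d)/M_d$ is nonincreasing in $d\ge0$.*

*Proof.* Fix a degree-compatible monomial order. The standard monomials of the vanishing ideal of $B$ form a down-set $\Sigma\subseteq\{0,1,2\}^n$, and $H_B(d)$ counts its members of degree at most $d$ [4, Chapter 9].

A product of chains has the normalized matching property [1, Chapter 4]: the lower shadow of a subset of level $i$ fills at least as large a proportion of level $i-1$ as the subset fills of level $i$. Hence the density $\rho_i$ of $\Sigma$ in level $i$ is nonincreasing in $i$.

The ratio $H_B(d)/M_d$ is the average of the $\rho_i$ with $i\le d$, weighted by the sizes of the levels. It is therefore nonincreasing too. ∎

**Lemma 5 (removing pieces).** *Let $\alpha,\beta,\gamma\ge0$. Suppose that every cap $B\subseteq\mathbb F^n$ satisfies at least one of the following:*

*(i) $|B|\le\gamma H_B(D)$;*

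*(ii) some nonempty $S\subseteq B$ has $|S|\le\alpha\Delta_S(D)+\beta\Delta_S(D-1)$.*

*Then $r(n)\le\max\{\gamma,\alpha+\beta\mu\}\,M_D$.*

*Proof.* Starting from a cap $A$, remove sets as in (ii) until the remaining cap $B$ satisfies (i). The process ends, since the empty set satisfies (i). The drops in the Hilbert function telescope, giving
$$|A|\le\gamma H_B(D)+\alpha\big(M_D-H_B(D)\big)+\beta\big(M_{D-1}-H_B(D-1)\big).$$
By Lemma 4, $H_B(D-1)\ge\mu H_B(D)$. Hence
$$|A|\le\gamma H_B(D)+(\alpha+\beta\mu)\big(M_D-H_B(D)\big).$$
The result follows because $0\le H_B(D)\le M_D$. ∎

We use the classical values $r(1)=2$, $r(2)=4$ and $r(3)=9$. For nonempty $S$, note that $H_S(1)$ is one more than the dimension of the affine span of $S$.

**Lemma 6.** *Let $g$ be a nonzero function on a cap, with support $S$.*

*(a) If $g\perp V_1$, then $|S|\ge4$.*

*(b) If $g\perp V_2$, then $|S|\ge8$ and $H_S(1)\ge4$.*

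*Proof.* Any set of at most three points of a cap is affinely independent. This proves (a).

In (b), the space $V_1(S)$ is totally isotropic for the nondegenerate form $(e,f)\mapsto\sum_S gef$. Thus $|S|\ge2H_S(1)$. By (a), $H_S(1)\ge3$, so $|S|\ge6>r(2)$. Hence $H_S(1)\ge4$ and $|S|\ge8$. ∎

## 3. Products of ternary codes

Say that $T$ *splits* a code $E$ if $1_TE\subseteq E$. In that case $T$ also splits $E^\perp$ and every product $EF$. A nonzero code is *indecomposable* if no proper nonempty subset of its support splits it.

The minimal nonempty splitting subsets of the support are the *components* of $E$. They partition the support. For a component $S$, the code $E[S]$ is indecomposable and can be identified with $E|_S$.

We use the following case of Kneser's theorem for codes, which holds over any field.

**Theorem K** (Mirandola and Zémor [13]). *If $E,F$ are codes on $X$ and $EF$ is indecomposable with support $X$, then*
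$$\dim EF\ge\dim E+\dim F-1.$$

A *circuit* is a minimal linearly dependent family of vectors. In the next lemma, the weaker bound $3k-1$ holds over every field; see Lovitz and Petrov [10]. We need the extra unit available over $\mathbb F_3$.

**Lemma 7.** *Let $(u_x)_{x\in X}$ be nonzero vectors over $\mathbb F_3$ spanning a space of dimension $k\ge2$. If the tensors $u_x^{\otimes3}$ form a circuit, then $|X|\ge3k$.*

*Proof.* Take a counterexample with $k$ minimal. After changing signs, we may assume $\sum_xu_x^{\otimes3}=0$. Let $E$ be the code of words $(\phi(u_x))_{x\in X}$, where $\phi$ runs over linear forms. Then $E$ has support $X$ and dimension $k$, and $(E^3)^\perp$ is spanned by the all-ones word.

A set that splits $E$ or $E^2$ also splits $(E^3)^\perp$. So $E$ and $E^2$ are indecomposable. Since $E^2\subseteq E^\perp$, Theorem K gives $|X|-k\ge\dim E^2\ge2k-1$. As we have a counterexample,
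$$|X|=3k-1,\qquad E^2=E^\perp.\tag{4}$$

*Step 1: two nonzero words have disjoint supports.* The words vanishing at $k-2$ fixed points include a two-dimensional subcode, whose support has at most $2k+1$ points. At any point, at most six of its eight nonzero words are nonzero. So some nonzero $g\in E$ has weight at most $\frac34(2k+1)<2k$.

The restriction of $E$ to the support of $g$ is totally isotropic for the nondegenerate form $(e,f)\mapsto\sum gef$. Its dimension is therefore less than $k$. Hence some nonzero word of $E$ vanishes on the support of $g$.

*Step 2: a partition of $X$ whose two spans meet in a line.* Call a nonempty set $S$ a *block* if $E[S]$ is indecomposable with support $S$, and $E[X\setminus S]\ne0$. By Step 1, every component of $E[\operatorname{supp}g]$ is a block. For a block $S$, put
$$\lambda(S)=k-\dim E[S]-\dim E[X\setminus S].$$
Then $\dim E|_S=\dim E[S]+\lambda(S)$. Also $\lambda(S)\ge1$, since $E$ is indecomposable.

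The product $E[S]\,E$ has support $S$, and it is indecomposable. To see this, suppose $T\subseteq S$ splits it. Then $1_TE[S]\,E\subseteq E^2=E^\perp$, so
$$1_TE[S]\subseteq(E^2)^\perp=E.$$
Thus $T$ splits $E[S]$, and $T$ is empty or equal to $S$.

Apply Theorem K on $S$ to $E[S]$ and $E|_S$. Their product is orthogonal to $E|_S$, so
$$|S|\ge\dim E[S]+2\dim E|_S-1=3\dim E[S]+2\lambda(S)-1.\tag{5}$$

Now choose a block $S$ with $\lambda=\lambda(S)$ minimal. The components $S_1,\dots,S_m$ of $E[X\setminus S]$ are also blocks, and $m\ge1$. Summing (5) over the disjoint sets $S,S_1,\dots,S_m$ gives
$$3k-1\ge3(k-\lambda)+(m+1)(2\lambda-1)\ge3k+\lambda-2.$$
Hence $\lambda=1$.

Let $U_1$ and $U_2$ be the spans of the $u_x$ for $x\in S$ and for $x\notin S$. Their dimensions are
$$k_1=k-\dim E[X\setminus S],\qquad k_2=k-\dim E[S].$$
Both are less than $k$, and $k_1+k_2=k+1$. So both are at least 2, and $U_1\cap U_2$ is one-dimensional.

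*Step 3: two smaller circuits.* The tensor
$$\sum_{x\in S}u_x^{\otimes3}=-\sum_{x\notin S}u_x^{\otimes3}$$
is nonzero by minimality of the circuit. It lies in $U_1^{\otimes3}\cap U_2^{\otimes3}=(U_1\cap U_2)^{\otimes3}$, so it equals $w^{\otimes3}$ for some nonzero $w\in U_1\cap U_2$.

The cubes indexed by $S$ are independent, and $w^{\otimes3}$ is a combination of them with all coefficients nonzero. Adjoining $w^{\otimes3}$ to them therefore gives a circuit. The same holds for $X\setminus S$. By the minimality of $k$,
$$|S|+1\ge3k_1,\qquad |X\setminus S|+1\ge3k_2.$$
Adding these gives $|X|\ge3k+1$, contradicting (4). ∎

For a code $E$ with support $X$, let $u_x\in E^*$ denote evaluation at $x$. For $Y\subseteq X$, the vectors $(u_x)_{x\in Y}$ have rank $\dim E|_Y$, and their cubes have rank $\dim E^3|_Y$. We say that $x$ and $y$ are in the same *class* if $u_x=\pm u_y$.

**Lemma 8.** *Let $S$ be a cap, and let $E$ be a code with support $S$ such that $E^3\perp V_1(S)$. If $k=\dim E\le4$, then $|S|\ge4k$.*

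*Proof.* The hypotheses pass to $E|_T$ for each component $T$ of $E^3$, and $k\le\sum_T\dim E|_T$. So we may assume that $E^3$ is indecomposable. If $k=1$, apply Lemma 6(a) to a generator $g=g^3$ of $E$.

Suppose $k\ge2$, so that there are at least two classes. Then
$$\text{no nonzero word of }E^3\text{ is supported in a single class.}\tag{6}$$
Indeed, $E^3|_T$ is one-dimensional for a class $T$, so such a word would make $T$ split $E^3$.

Choose one representative of each class. By (6), their cubes are linearly dependent. They therefore contain a circuit, indexed by a set $Y$ with $k'=\dim E|_Y\ge2$. Lemma 7 gives $|Y|\ge3k'$. A two-dimensional space over $\mathbb F_3$ has only four lines through the origin, so $k'\ge3$. Moreover,
$$\dim E^3|_Y=|Y|-1\ge3k'-1.$$

We claim that $\dim E^3\ge3k-1$. This is clear if $k'=k$. Otherwise $k'=3$ and $k=4$, and some nonzero $g\in E$ vanishes on $Y$.

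Given at most three classes, there is a product of two words of $E$ that is nonzero on a prescribed one and zero on the others. By (6), the support of $g$ must therefore contain more than three classes. Applying the same observation to three of them gives $\dim gE^2\ge3$. Since $gE^2\subseteq E^3$ vanishes on $Y$, we obtain $\dim E^3\ge8+3=3k-1$, as claimed.

Since $E^3\perp V_1(S)$ and $k\ge3$,
$$|S|\ge3k-1+H_S(1)\ge8+H_S(1).$$
Thus $|S|>9=r(3)$, so $H_S(1)\ge5$. Finally, $|S|\ge3k+4\ge4k$. ∎

## 4. Proof of Theorem 1

Let $B\subseteq\mathbb F^n$ be a cap. Put $C=C_D$, and write $k(S)=\dim C|_S$ for $S\subseteq B$. By the definitions and (3),
$$|B|=H_B(D)+\dim C,\qquad |S|=\Delta_S(D)+k(S).\tag{7}$$
In each residue class we verify the hypothesis of Lemma 5, whose conclusion is then the stated bound.

### The case $n\equiv1\pmod 3$

Take $(\alpha,\beta,\gamma)=(\frac32,0,2-\mu)$. Here $2n-2=3D$, so Lemma 3 gives $C^2\perp C$. In terms of the evaluation vectors $u_x\in C^*$, this says
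$$\sum_{x\in B}u_x^{\otimes3}=0.\tag{8}$$

Suppose that (ii) fails. By (7), every nonempty $S\subseteq B$ then satisfies $|S|<3k(S)$. In particular, all $u_x$ are nonzero and every class has at most two points. The cubes of a set of class representatives are independent, since a circuit among them would have $|S|\ge3k(S)$ by Lemma 7.

By (8), the cubes within each class therefore sum to zero. So every class is a pair $\{x,y\}$ with $u_x=-u_y$. Equivalently, $1_{\{x,y\}}\in C^\perp=V_D$.

Extend scalars to $K=\mathbb F_{3^n}$, which does not change dimensions. Choose a linear form $\ell$ whose coefficients form an $\mathbb F$-basis of $K$. It is injective on $\mathbb F^n$, so $1_{\{x,y\}}$ and $\ell\,1_{\{x,y\}}$ span all functions on the pair. Hence
$$K^B=V_D+\ell V_D.$$
Since $\ell V_{D-1}\subseteq V_D$, multiplication by $\ell$ maps $V_D/V_{D-1}$ onto $K^B/V_D$. With Lemma 4, this gives
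$$|B|\le2H_B(D)-H_B(D-1)\le(2-\mu)H_B(D).$$
This is (i).

### The case $n\equiv2\pmod 3$

Take $(\alpha,\beta,\gamma)=(1,\frac59,\frac43)$. Here $2n-2=3D-1$, so $C^2\subseteq V_{D-1}$. Consequently $V_1C^2\subseteq V_D$, that is, $C^3\perp V_1$.

The components $S$ of $C^2$ partition the support of $C$. If all of them satisfy $|S|\ge4k(S)$, then
$$\dim C\le\sum_Sk(S)\le|B|/4,$$
and (7) gives (i).

Otherwise, choose a component $S$ with $|S|<4k$, where $k=k(S)$. Since $S$ splits $C^3$, we have $(C|_S)^3\perp V_1(S)$. Lemma 8 shows that $k\ge5$. As $C^2[S]\subseteq V_{D-1}[S]$, Theorem K and (3) give
$$\Delta_S(D-1)\ge\dim(C|_S)^2\ge2k-1\ge\tfrac95k.$$
By (7), $|S|\le\Delta_S(D)+\frac59\Delta_S(D-1)$. This is (ii).

### The case $n\equiv0\pmod 3$

Take $(\alpha,\beta,\gamma)=(\frac12,\frac{13}{12},\frac87)$. Put $C'=C_{D-1}$, so that $C\subseteq V_1C\subseteq C'$. Here $2n-2=3D-2$, so
$$CC'\subseteq V_{D-1}=(C')^\perp.$$
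The components of $CC'$ partition the support of $C$.

Let $S$ be such a component, and let $g\in C$. For $\ell_1,\ell_2\in V_1$, the word $1_S\,g\cdot\ell_1g$ lies in $CC'$, so it is orthogonal to $\ell_2g\in C'$. Since $g^3=g$, this says $\sum_Sg\ell_1\ell_2=0$. Thus $C|_S\perp V_2(S)$, and Lemma 6(b) applies to every nonzero word of $C|_S$. In particular, $|S|\ge8$.

If $k(S)=1$ for every component, then $\dim C\le|B|/8$, and (7) gives (i).

Otherwise, choose a component $S$ with $k=k(S)\ge2$, and put $k'=\dim C'|_S$. Fix $x\in S$ and a nonzero word $g\in C|_S$ with $g(x)=0$. By Lemma 6(b), the subspace $gV_1(S)\subseteq C'|_S$ has dimension at least 4. All its words vanish at $x$, whereas some word of $C'|_S$ does not. Hence $k'\ge5$.

Since $(CC')[S]\subseteq V_{D-1}[S]$, Theorem K gives
$$\Delta_S(D-1)\ge k+k'-1\ge6.$$
Using (3) in degrees $D$ and $D-1$, we obtain
$$\begin{aligned}2|S|&=\Delta_S(D)+\Delta_S(D-1)+k+k'\\ &\le\Delta_S(D)+2\Delta_S(D-1)+1\\ &\le\Delta_S(D)+\tfrac{13}{6}\Delta_S(D-1).\end{aligned}$$
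This is (ii). The proof of Theorem 1 is complete. ∎

## 5. Other fields

A simpler form of the argument works for every odd prime power $q$. In this section, $M_d$ counts monomials of degree at most $d$ with individual degrees less than $q$. The saving comes from using the same spaces of polynomials in all three variables. A related use of a common space appears in the work of Bucić, He and Lee [3].

**Theorem 9.** *Let $A\subseteq\mathbb F_q^n$ contain no nontrivial three-term progression. If $0\le a,b\le c$ and $a+b+c\ge(q-1)n-2$, then*
$$|A|\le\max\{M_c,\ M_a+M_b\}.$$
*In particular, $|A|\le2M_{\lfloor(q-1)n/3\rfloor}$, which improves the factor 3 in [7].*

*Proof.* Lemma 4 holds over $\mathbb F_q$ with the same proof. Lemma 3 holds with $(q-1)n$ in place of $2n$, using the polynomial $\prod_i(1-(x_i+y_i-2z_i)^{q-1})$.

Suppose $B\subseteq A$ has a nonzero word $g\in C_c$, with support $S$. Then $C_a|_S$ and $C_b|_S$ are orthogonal for the nondegenerate form $(e,f)\mapsto\sum_Sgef$. Their dimensions sum to at most $|S|$, so (3) gives
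$$|S|\le\Delta_S(a)+\Delta_S(b).$$

Remove such sets until the remaining set $B$ has $C_c=0$. Then $|B|=H_B(c)=\rho M_c$ for some $\rho\in[0,1]$. Telescoping and Lemma 4 give
$$|A|\le\rho M_c+(1-\rho)(M_a+M_b).\qquad∎$$
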